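\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\uL}{\underline{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{{\rm div}_x\,}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On a $T(1)$ theorem for Dirichlet-Neumann maps and the domain of Poisson operators for elliptic systems with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
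\end{center}
\vspace{-2mm}

We study divergence form elliptic systems in $\R^{d+1}_+$ whose complex coefficients are bounded, measurable and independent of the transversal variable. We prove that each of the two Rellich inequalities for the Dirichlet-Neumann map holds in $L^q$, $2\leq q<\infty$, if and only if it holds on the translates and dilates of one smooth bump function. We also show that if the Poisson semigroup acts in $L^2(\R^d)$ at all, then it satisfies non-tangential and square function estimates, and its generator has a bounded $H^\infty$ calculus and a domain contained in $H^1(\R^d)$. This yields necessary and sufficient conditions for the domains of the Poisson operators and of the Dirichlet-Neumann map to equal $H^1(\R^d)$.

\vspace{0.5cm}

\section{Introduction}\label{sec.intro}

Let $d,m\geq 1$. This paper deals with the operator
\begin{equation}
\cA=-\nabla\cdot A\nabla,\qquad A=A(x)\in L^\infty\big(\R^d;\mathcal{L}(\C^{m(d+1)})\big),
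\end{equation}
acting on $\C^m$-valued functions of $(x,t)\in\R^d\times\R$, where $\nabla=(\nabla_x,\partial_t)$. Apart from the independence of $t$, our only assumption is
\begin{equation}\label{ell}
{\rm Re}\,\langle A(x)\xi,\xi\rangle\geq\nu_1|\xi|^2,\qquad |A(x)\xi|\leq\nu_2|\xi|,\qquad \xi\in\C^{m(d+1)},
\end{equation}
with $\nu_1,\nu_2>0$. We write $\cA^*=-\nabla\cdot A^*\nabla$. The blocks of $A$ are named so that the tangential and normal parts of the flux are
\[
(A\nabla u)_\parallel=A'\nabla_xu+{\bf r_1}\partial_tu,\qquad \partial_\nu u=(A\nabla u)_\perp={\bf r_2}\nabla_xu+b\,\partial_tu .
\]

\begin{df}
{\rm (i)} For $f\in\dot H^{1/2}(\R^d)$ let $E_\cA f$ be the solution of $\cA u=0$ in $\R^{d+1}_+$ with $\nabla u\in L^2(\R^{d+1}_+)$ and trace $f$. The operators $e^{-t\cP_\cA}f=(E_\cA f)(\cdot,t)$ form the Poisson semigroup in $H^{1/2}(\R^d)$, and $\cP_\cA$ is the Poisson operator.

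\noindent{\rm (ii)} The Dirichlet-Neumann map is $\Lambda_\cA f=-\partial_\nu E_\cA f|_{t=0}$. It is an isomorphism of $\dot H^{1/2}(\R^d)$ onto $\dot H^{-1/2}(\R^d)$ with adjoint $\Lambda_{\cA^*}$. We set $D_{L^2}(\Lambda_\cA)=\{f\in H^{1/2}(\R^d)~|~\Lambda_\cA f\in L^2(\R^d)\}$.
\end{df}

These objects exist by the Lax-Milgram theorem. The basic problem is to decide for which $A$ the Poisson semigroup acts in $L^2(\R^d)$, and for which $A$ the domains of $\cP_\cA$ and $\Lambda_\cA$ are $H^1(\R^d)$. This amounts to the $L^2$ solvability of the Dirichlet, regularity and Neumann problems. Positive answers, for all or some of these problems, are known in the following cases among others.

\vspace{0.2cm}

(I) $A$ is constant, Hermitian or of block form, or is uniformly close to such a matrix \cite{JK,FJK,AHLMT,AAAHK,AAM1}; (II) $A$ is block triangular \cite{AMM}, or its off-diagonal blocks satisfy the conditions of \cite{MM1}; (III) $m=1$ and $A$ is Lipschitz continuous, by the work of Maekawa and Miura \cite{MM2}.

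\vspace{0.2cm}

In general the answer is negative, already for real equations \cite{KKPT,KR}. Mourgoglou \cite{Mo} has recently shown that for $d\geq2$ the Neumann problem can fail in every $L^q$. One therefore looks for a criterion. For real equations the Dirichlet problem has one, the reverse H\"older inequality for the Poisson kernel, and by \cite{HKMP1,HKMP2} it also governs the regularity problem for $\cA^*$. That theory rests on the maximum principle.

For complex coefficients there are several competing notions of solvability. The square function estimate for the Dirichlet problem is equivalent to the regularity problem for $\cA^*$ \cite{AMM,HKMP2,AM}. It implies the non-tangential estimate \cite{AA}, which in turn implies that the Poisson semigroup acts in $L^2(\R^d)$. The converse implications are not available in these works. Bounding the square function by the non-tangential maximal function for complex coefficients is posed as an open problem in \cite{HKMP1}, and the duality theorems of \cite{HKMP2,AM} take the square function estimate as a hypothesis. In the same way the general results of \cite{MM1}, recalled in \cite[Section 2]{MM2}, take $D_{L^2}(\cP_\cA)\subset H^1(\R^d)$ as a hypothesis in addition to the realization of the semigroup in $L^2(\R^d)$.

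Our first result is a criterion valid under \eqref{ell} alone. Fix any real $\eta\in C_0^\infty(B(0,1))$ with $\int\eta=1$, and put $\eta_{z,r}(x)=r^{-d}\eta((z-x)/r)$. We consider the two tests
\begin{align}
\|\Lambda_\cA(\eta_{z,r}e)\|_{L^q(\R^d)}&\leq Kr^{-1-d+\frac dq},\label{testD}\\
\|\nabla_x\Lambda_\cA^{-1}(\partial_j\eta_{z,r}e)\|_{L^q(\R^d)}&\leq Kr^{-1-d+\frac dq},\label{testN}
\end{align}
always required for all $z\in\R^d$, all unit vectors $e\in\C^m$ and $1\leq j\leq d$. The right-hand side is a constant multiple of $\|\nabla_x\eta_{z,r}\|_{L^q}$. We write $\|h\|_{\uL^p(E)}=|E|^{-1/p}\|h\|_{L^p(E)}$, and
\[
W(x,t)=B(x,2t)\times(t/2,2t),\qquad \widetilde N_\tau h(x)=\sup_{0<t<\tau}\|h\|_{\uL^2(W(x,t))},\qquad \widetilde N=\widetilde N_\infty .
\]

\begin{thm}\label{thm.1}
Let $A=A(x)$ satisfy \eqref{ell} and let $2\leq q<\infty$.

\noindent{\rm (i)} The test \eqref{testD} holds with some $K$ for all $r>0$ if and only if
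\[
\|\Lambda_\cA f\|_{L^q}+\|\widetilde N(\nabla E_\cA f)\|_{L^q}\leq C\|\nabla_xf\|_{L^q}
\]
for all $f\in\dot H^{1/2}(\R^d)$ with $\nabla_xf\in L^2\cap L^q$.

\noindent{\rm (ii)} The test \eqref{testN} holds with some $K$ for all $r>0$ if and only if
\[
\|\nabla_xf\|_{L^q}+\|\widetilde N(\nabla E_\cA f)\|_{L^q}\leq C\|\Lambda_\cA f\|_{L^q}
\]
for all $f\in\dot H^{1/2}(\R^d)$ with $\Lambda_\cA f\in L^2\cap L^q$.

\noindent In both cases $C$ can be taken to depend only on $d,m,\nu_1,\nu_2,q,\eta$ and $K$.
\end{thm}

This has the form of the $T(1)$ theorem of David and Journ\'e \cite{DJ}, although no Calder\'on-Zygmund kernel bounds are available for $\Lambda_\cA$, and solutions need not even be locally bounded. For block matrices $\Lambda_\cA$ is essentially a square root, and the reduction of the Kato problem to a testing condition is due to Auscher and Tchamitchian \cite{AT}. Shen \cite{Sh1,Sh2} has given local criteria for $L^q$ solvability which start from a known $L^2$ theory. The main content of Theorem \ref{thm.1} is the case $q=2$, where there is no such starting point. We use Shen's method to pass from there to $q>2$.

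The second result says that the notions of $L^2$ solvability of the Dirichlet problem discussed above all coincide. Let $T(z,r)=B(z,r)\times(0,r)$.

\begin{thm}\label{thm.2}
Let $A=A(x)$ satisfy \eqref{ell}. The following statements are equivalent.

\noindent{\rm (a)} The Poisson semigroup of $\cA$ extends to a strongly continuous semigroup in $L^2(\R^d)$.

\noindent{\rm (b)} $\|\widetilde N_1(E_\cA f)\|_{L^2}\leq C\|f\|_{L^2}$ for $f\in C_0^\infty(\R^d)$.

\noindent{\rm (c)} $\int_0^1\|\nabla E_\cA f(\cdot,t)\|_{L^2}^2\,t\dd t\leq C\|f\|_{L^2}^2$ for $f\in C_0^\infty(\R^d)$.

\noindent{\rm (d)} $\Lambda_{\cA^*}$ satisfies the test \eqref{testD} with $q=2$ for $0<r\leq1$.

\noindent{\rm (e)} $H^1(\R^d)\subset D_{L^2}(\Lambda_{\cA^*})$.

\noindent{\rm (f)} $\|\partial_\nu w\|_{\uL^2(B(z,r))}\leq C\|\nabla w\|_{\uL^2(T(z,2r))}$ whenever $0<r\leq 1$ and $w\in H^1(T(z,2r))$ solves $\cA^*w=0$ with zero trace on $B(z,2r)$. Here $\partial_\nu w=(A^*\nabla w)_\perp|_{t=0}$.

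\noindent If they hold, then the semigroup is analytic in $L^2(\R^d)$, $D_{L^2}(\cP_\cA)$ is continuously embedded in $H^1(\R^d)$, and $I+\cP_\cA$ has a bounded $H^\infty$ calculus in $L^2(\R^d)$.
\end{thm}

\begin{rem}{\rm
The implications are quantitative, so dilation gives their scale invariant versions. In particular the bound $\sup_{t>0}\|e^{-t\cP_\cA}f\|_{L^2}\leq C\|f\|_{L^2}$ alone implies the global non-tangential and square function estimates and the $L^2$ solvability of the regularity problem for $\cA^*$. Condition (f) is the counterpart of the reverse H\"older inequality for the Poisson kernel, and it only involves the restrictions of $A$ to balls of radius $2$. For Lipschitz $A$ it follows from the local $H^2$ estimate at the boundary. Thus \cite[Theorem 1.2 (i)]{MM2} is a special case of Theorems \ref{thm.2} and \ref{thm.3}.}
\end{rem}

The last result characterizes the domains.

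\begin{thm}\label{thm.3}
Let $A=A(x)$ satisfy \eqref{ell}.

\noindent{\rm (i)} The Poisson semigroups of $\cA$ and $\cA^*$ both extend to $L^2(\R^d)$ if and only if $\Lambda_\cA$ and $\Lambda_{\cA^*}$ satisfy \eqref{testD} with $q=2$ for $0<r\leq1$. In that case
\[
D_{L^2}(\cP_\cA)=D_{L^2}(\cP_{\cA^*})=H^1(\R^d),\qquad D_{L^2}\big((I+\cP_\cA)^s\big)=H^s(\R^d),\quad 0\leq s\leq 1,
\]
with equivalent norms. For $m=1$ one then has, with $\mathcal{Q}_\cA=b^{-1}(\bar b\,\cP_{\cA^*})^*$,
\[
-\nabla_x\cdot A'\nabla_x=b\,\mathcal{Q}_\cA\cP_\cA,\qquad \cA=-b(\partial_t-\mathcal{Q}_\cA)(\partial_t+\cP_\cA).
\]

\noindent{\rm (ii)} $D_{L^2}(\Lambda_\cA)=H^1(\R^d)$ if and only if \eqref{testD} and \eqref{testN} hold with $q=2$ for $0<r\leq 1$.
\end{thm}

The proof has three steps. First, analyticity in $t$ takes the place of the maximum principle: a solution with small Cauchy data outside a ball is confined to the column above that ball, and hence decays rapidly. This turns the test into a local energy bound. Second, that bound improves by itself, and it controls the maximal function up to a small multiple of the square function. Third, we restart the solution at many small heights and average. Orthogonality makes the high frequencies small, and the low frequencies are controlled by an approximate conservation law which comes from the solution of the Kato problem. The order of the last two steps (reverse H\"older inequality, maximal estimate, quadratic estimate) is modelled on the theory of linear backward stochastic equations with BMO coefficients \cite{DT}. The method does not cover $q<2$.

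Section \ref{sec.pre} collects local estimates and the results quoted from the literature. The three steps are carried out in Sections \ref{sub.test} - \ref{sub.square}, and the theorems are proved in Section \ref{sub.proof}. Two auxiliary proofs are placed in the appendix.

\section{Preliminaries}\label{sec.pre}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\cM$ for the Hardy-Littlewood maximal operator, $\cM_ph=(\cM|h|^p)^{1/p}$, and $P_rh(z)=\int\eta_{z,r}h\dd x$. Implicit constants depend on $d,m,\nu_1,\nu_2,\eta$, on the exponents, and on the constant in the hypothesis under discussion. We fix $p_*\in(\frac{2d}{d+1},2)$, so that $W^{1,p_*}\subset H^{1/2}\subset L^{p_*'}$ on balls of $\R^d$. Set
\[
\fa(u,\varphi)=\iint_{\R^{d+1}_+}\langle A\nabla u,\nabla\varphi\rangle,\qquad e_w(x,r)=\|\nabla w\|_{\uL^2(T(x,r))},\qquad \cG_\rho w(x)=\sup_{0<r\leq\rho}e_w(x,r).
\]
Everything in this section applies to $\cA^*$ as well as to $\cA$.

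A solution $w\in H^1(T(z,r))$ has Cauchy data $F_0=(\partial_\nu w,\nabla_xw)|_{t=0}$. This is a distribution on $B(z,r)$, whose first component is defined by $\fa(w,\varphi)=-\langle\partial_\nu w,\varphi(\cdot,0)\rangle$. We have
\begin{equation}\label{trace}
|P_rF_0(z)|\lesssim e_w(z,r).
\end{equation}
To see this, test the equation and the identity $\partial_t\nabla_xw=\nabla_x\partial_tw$ with $\eta_{z,r}(x)(1-t/r)_+$. The bound for the tangential part does not use the equation. It follows that $F_0\in L^q$ and $|F_0|\lesssim\cG_\rho w$ on any open set where $\cG_\rho w\in L^q$, $q>1$.

We treat two boundary conditions together. In {\it case D}, $\pi$ denotes the projection of $\C^m\times\C^{md}$ onto the normal part $\C^m$. In {\it case N} it denotes the projection onto the tangential part $\C^{md}$. A solution is called {\it homogeneous} on a ball if $(1-\pi)F_0=0$ there. This means that its trace is constant in case D, and that $\partial_\nu w=0$ in case N.

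\begin{lem}\label{lem.reg}
{\rm (i)} If $\cA w=0$ in $U=B(z,r+\rho)\times(t-\rho,t+\rho)$, $0<r\leq\infty$, then for $k\geq0$
\[
\|\nabla\partial_t^kw(\cdot,t)\|_{L^2(B(z,r))}\leq C^{k+1}k!\,\rho^{-k-\frac12}\|\nabla w\|_{L^2(U)}.
\]
{\rm (ii)} There is $\alpha>0$ such that every solution $w\in H^1(T(z,2r))$ which is homogeneous on $B(z,2r)$ satisfies
\[
\|\nabla w\|_{\uL^{2+\alpha}(T(z,r))}\lesssim r^{-1}\|t\nabla w\|_{\uL^2(T(z,2r))}.
\]
\end{lem}

\begin{proof}
All $\partial_t^kw$ are solutions. Hence (i) follows from the Caccioppoli inequality on $k+1$ nested cylinders and the Sobolev inequality in $t$. In (ii), an odd or even reflection of $w$ (minus a constant) solves an elliptic system with measurable coefficients across $t=0$. The weak reverse H\"older inequality for the gradient holds with any positive exponent on the right \cite[Chapter 6]{Gi}, so the left-hand side is $\lesssim\|\nabla w\|_{\uL^{1/2}(T(z,2r))}$. Now apply the H\"older inequality, using that $t^{-2/3}$ is integrable near $0$.
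\end{proof}

The next lemma propagates smallness of the Cauchy data in the vertical direction. It is proved in Appendix \ref{app.cauchy}.

\begin{lem}\label{lem.cauchy}
Let $L\geq1$, $\epsilon>0$ and $B_r=B(z,r)$. For every solution $w\in H^1(B_2\times(0,2L))$ and every $0<\delta<1/4$,
\[
\|\nabla w\|_{L^2(B_1\times(0,L))}\leq\epsilon\|\nabla w\|_{L^2(B_2\times(0,2L))}+C_{\epsilon,L}\big(\|\nabla w\|_{L^2(B_2\times(0,\delta))}+\|P_\delta F_0\|_{L^{p_*}(B_{3/2})}\big),
\]
where $C_{\epsilon,L}$ does not depend on $\delta$.
\end{lem}

Suppose that $F_0\in L^{p_*}$. Taking $L=1$, letting $\delta\to0$ and rescaling, we get $e_w(x,r)\leq\frac12e_w(x,2r)+C\|F_0\|_{\uL^{p_*}(B(x,2r))}$. By iteration, a solution in $T(x,2\rho)$ satisfies
\begin{equation}\label{GM}
\cG_\rho w(x)\lesssim e_w(x,2\rho)+\cM_{p_*}(1_{B(x,2\rho)}F_0)(x).
\end{equation}

Next we recall the first order formulation of \cite{AAM1}. For a solution $u$ put
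\[
F=(\partial_\nu u,\nabla_xu),\qquad Z=(\partial_tu,(A\nabla u)_\parallel),\qquad D=\begin{pmatrix}0&\dv\\-\nabla_x&0\end{pmatrix}.
\]
Then $Z=\hat AF$ with a bounded and strictly accretive matrix $\hat A(x)$, and
\begin{equation}\label{first}
\partial_tF=-DZ,\qquad\partial_tZ=-\hat ADZ .
\end{equation}
The following proposition is the only deep result that we quote.

\begin{prop}\label{prop.kato}
{\rm (i) (\cite{AKM,AAM2})} The resolvents $(I+itD\hat A^*)^{-1}$, $t\in\R$, are uniformly bounded in $L^2(\R^d)$ and have $L^2$ off-diagonal decay of every polynomial order at scale $|t|$. Moreover,
\[
\int_0^\infty\|tD\hat A^*(I+t^2(D\hat A^*)^2)^{-1}h\|_2^2\frac{\dd t}t\lesssim\|h\|_2^2 .
\]
{\rm (ii) (\cite{AA}; see also \cite[Section 2]{Ro})} If $\cA u=0$ in $\R^{d+1}_+$ and $\iint t|\nabla u|^2<\infty$, then there is $v\in C([0,\infty);L^2(\R^d))$ such that $F=Dv$, $u+v_\perp$ is constant, and $\sup_t\|v(t)\|_2^2\lesssim\iint t|\nabla u|^2$.
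\end{prop}

For a solution with $\nabla u\in L^2(\R^{d+1}_+)$ we use the truncated square function
\[
S_\tau=\Big(\iint_{\R^{d+1}_+}\min(t,\tau)|\nabla u|^2\dd x\dd t\Big)^\frac12 .
\]
It is finite for every $\tau<\infty$, and $S_{\tau}\leq S_{\tau'}\leq(\tau'/\tau)^{1/2}S_\tau$ for $\tau\leq\tau'$.

\begin{cor}\label{cor.trace}
For such $u$ we have $\|u(0)-u(1)\|_2+\|F_0-F(1)\|_{\dot H^{-1}}+\|F(1)\|_{\dot H^{-1/2}}\lesssim S_1$.
\end{cor}

\begin{proof}
The last term is bounded by $C\|\nabla u\|_{L^2(\{t>1\})}$. By Lemma \ref{lem.reg} (i), the solution $\tilde u(t)=u(t)-u(t+1)$ satisfies
\[
\iint t|\nabla\tilde u|^2\lesssim S_1^2+\int_1^\infty t\|\nabla\partial_tu\|_2^2\dd t\lesssim S_1^2 .
\]
Apply Proposition \ref{prop.kato} (ii) to $\tilde u$. The constant there is zero because $\tilde u(t)\in L^2(\R^d)$.
\end{proof}

\section{Analysis of the boundary value problems in $L^2(\R^d)$}\label{sec.main}

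We work with the problems for $\cA$ which are dual to the Rellich inequalities for $\cA^*$.

In case D a datum is a function $f\in H^{1/2}(\R^d;\C^m)$, and $u_f=E_\cA f$. In case N a datum is a field $f\in L^2(\R^d;\C^{md})$ with $\dv f\in\dot H^{-1/2}$, and $u_f=E_\cA\Lambda_\cA^{-1}\dv f$, defined up to a constant. Let $V$ be the space of functions with gradient in $L^2(\R^{d+1}_+)$, with zero trace in case D and modulo constants in case N. For $\varphi\in V$ we have
\begin{equation}\label{weak}
\fa(u_f,\varphi)=0\quad\text{(case D)},\qquad\fa(u_f,\varphi)=-\langle f,\nabla_x\varphi(\cdot,0)\rangle\quad\text{(case N)}.
\end{equation}
Regard $f$ as a function with values in the range of $\pi$. Then in both cases $(1-\pi)F_0=-Df$ and $\|\nabla u_f\|_{L^2}\lesssim\|Df\|_{\dot H^{-1/2}}\lesssim\|f\|_{\dot H^{1/2}}$. The unknown half of the Cauchy data is
\[
\Theta f=\pi F_0,\qquad\text{that is,}\quad\Theta=-\Lambda_\cA\quad\text{(case D)},\qquad\Theta=\nabla_x\Lambda_\cA^{-1}\dv\quad\text{(case N)}.
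\]
We also set
\begin{equation}\label{def.y}
y(t)=f+\int_0^t\pi Z(s)\dd s,\qquad [f]_t=t^\frac12\|\nabla u_f\|_{L^2(\R^d\times(t,\infty))}.
\end{equation}
In case D, $y=u_f$. In both cases \eqref{first} gives $Dy(t)=-(1-\pi)F(t)$, so that $u_{y(s)}=u_f(\cdot,\cdot+s)$. Note that $[\,\cdot\,]_t$ is a seminorm and that $S_\tau^2=\int_0^\tau[f]_t^2\dd t/t$.

The argument is organized around one condition. Let $1<p\leq2$ and $0<R<\infty$, and put
\[
\cE(u;z,r)=\|\nabla u\|_{L^2(\R^{d+1}_+\setminus T(z,2r))},\qquad\mu=\frac{d-1}2-\frac dp .
\]
We say that $(E_p)$ holds up to scale $R$ if
\begin{equation}\label{Ep}
\cE(u_f;z,r)\leq Kr^{\mu}\|f\|_p\qquad\text{for all }z\in\R^d,~0<r\leq R,~f\in C_0^\infty(B(z,r)).
\end{equation}
By the H\"older inequality this condition becomes weaker as $p$ increases.

\subsection{From the test to the exterior energy bound}\label{sub.test}

Given $z$ and $\rho$, consider the connected shell $\Sigma=T(z,2\rho)\setminus T(z,3\rho/2)$. Let $\zeta$ be a cut-off function equal to $1$ on $T(z,3\rho/2)$, vanishing outside $T(z,7\rho/4)$, with $|\nabla\zeta|\lesssim1/\rho$. We call a function {\it normalized} if its trace vanishes on the bottom of $\Sigma$ in case D, and if its mean over $\Sigma$ vanishes in case N. For normalized $u$ and $\varphi$ the Poincar\'e inequality gives
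\begin{equation}\label{comm}
|\fa(u,\zeta\varphi)-\fa(\zeta u,\varphi)|=\Big|\iint\langle A\nabla u,\varphi\nabla\zeta\rangle-\langle A(u\nabla\zeta),\nabla\varphi\rangle\Big|\lesssim\|\nabla u\|_{L^2(\Sigma)}\|\nabla\varphi\|_{L^2(\Sigma)}.
\end{equation}
Let $f\in C_0^\infty(B(z,\rho))$ and let $u=u_f$ be normalized. Then $v=(1-\zeta)u\in V$, and $\fa(u,(1-\zeta)\varphi)=0$ for $\varphi\in V$ by \eqref{weak}. Hence
\begin{equation}\label{cut}
|\fa(v,\varphi)|\lesssim\|\nabla u\|_{L^2(\Sigma)}\|\nabla\varphi\|_{L^2(\Sigma)},\qquad\varphi\in V .
\end{equation}
The choice $\varphi=v$ gives
\begin{equation}\label{shell}
\cE(u;z,\rho)\lesssim\|\nabla u\|_{L^2(\Sigma)}.
\end{equation}

\begin{lem}\label{lem.E}
{\rm (i)} If $\|t\nabla u_f\|_{L^2(\{t<2r\})}\leq Kr^{1/2}\|f\|_2$ for all $f\in C_0^\infty$ and $r\leq R$, then $(E_2)$ holds up to scale $R$.

\noindent{\rm (ii)} If $(E_p)$ holds up to scale $R$, then $[f]_t\lesssim t^{\frac d2-\frac dp}\|f\|_p$ for all $f\in C_0^\infty$ and $t\leq4R$.
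\end{lem}

\begin{proof}
(i) Use \eqref{shell} with $\rho=r$. Cover $\Sigma\cap\{t<r/4\}$ by boundedly many boxes $T(z',r/4)$ with $|z'-z|\geq3r/2$. Since $u_f$ is homogeneous on $B(z',r/2)$, Lemma \ref{lem.reg} (ii) gives $\|\nabla u_f\|_{L^2(\Sigma)}\lesssim r^{-1}\|t\nabla u_f\|_{L^2(\{t<2r\})}$.

(ii) Put $r=t/4$ and write $f=\sum f_i$ by a smooth partition of unity subordinate to a lattice of balls $B(z_i,r)$. Define $\Sigma_i$ and $v_i$ as above for $f_i$, with $\rho=2r$. Then $\|\nabla u_{f_i}\|_{L^2(\Sigma_i)}\lesssim r^\mu\|f_i\|_p$, and the shells $\Sigma_i$ have bounded overlap. Summing \eqref{cut} with $\varphi=v=\sum v_i$ we get
\[
\|\nabla v\|_{L^2}\lesssim r^\mu\Big(\sum_i\|f_i\|_p^2\Big)^\frac12\lesssim r^\mu\|f\|_p ,
\]
because $p\leq2$. Finally $\nabla v=\nabla u_f$ above height $4r=t$.
\end{proof}

The next lemma is the key to the use of a single bump function.

\begin{lem}\label{lem.decay}
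For every integer $N\geq1$ and every $L\geq10$ there is $\delta\in(0,1)$ such that
\[
\cE(u_f;0,L)\leq C_NL^{-N}\cE(u_f;0,1)+C_{N,L}\|P_\delta\Theta f\|_\infty,\qquad f\in C_0^\infty(B(0,1)).
\]
\end{lem}

\begin{proof}
Write $u=u_f$, $\cE=\cE(u;0,1)$, $B_r=B(0,r)$, $k=2N+1$, $L'=L^k+2L$, and
\[
\beta=\|\nabla u\|_{L^2((B_{2L}\setminus B_6)\times(0,L'))}.
\]
If $|z|\geq6$, then the column above $B(z,4)$ does not meet $T(0,2)$, and $F_0=\Theta f$ on $B(z,4)$. By Lemma \ref{lem.reg} (ii) and the H\"older inequality, $\|\nabla u\|_{L^2(B(z,2)\times(0,\delta))}\lesssim\delta^{\alpha'}\cE$ with some $\alpha'>0$. Cover $B_{2L}\setminus B_6$ by unit balls and apply Lemma \ref{lem.cauchy} with height $L'$ to each. Choosing first $\epsilon$ and then $\delta$ small, we obtain
\begin{equation}\label{beta}
\beta\leq L^{-k}\cE+C_{N,L}\|P_\delta\Theta f\|_\infty .
\end{equation}

It remains to estimate the central column. Let $\psi\in C_0^\infty(B_7)$ equal $1$ on $B_6$. Choose cut-off functions $\theta_0(t),\dots,\theta_k(t)$ supported in $(2,L')$ and equal to $1$ on $[L,L+L^k]$, with $\theta_{j-1}=1$ on the support of $\theta_j$ and $|\theta_j'|\leq C_k/L$. The Poincar\'e inequality in $x$ and the Caccioppoli inequality for the solution $\partial_tu$ give, with norms in $L^2(\R^{d+1}_+)$,
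\[
\|\theta_j\psi\partial_tu\|\lesssim\|\nabla(\theta_j\psi\partial_tu)\|\leq C_k\big(L^{-1}\|\theta_{j-1}\psi\partial_tu\|+\beta\big).
\]
Since $\|\theta_0\psi\partial_tu\|\lesssim\cE$, it follows that
\[
\|\nabla\partial_tu\|_{L^2(B_6\times(L,L+L^k))}\leq C_k(L^{-k}\cE+\beta).
\]
There is $t'\in(L,L+L^k)$ with $\|\nabla u(t')\|_{L^2(B_6)}\leq L^{-k/2}\cE$. Integrating from $t'$ we get
\[
\|\nabla u(t)\|_{L^2(B_6)}\leq C_k(L^{-\frac k2}\cE+L^{\frac k2}\beta),\qquad L<t<2L .
\]
The shell with $\rho=L$ is contained in the union of $B_6\times(L,2L)$ and the region defining $\beta$. So \eqref{shell} yields $\cE(u;0,L)\leq C_k(L^{-N}\cE+L^{N+1}\beta)$, and we conclude by \eqref{beta}.
\end{proof}

\begin{prop}\label{prop.test}
Let $2\leq q<\infty$ and $p=q'$. Suppose that $\Lambda_{\cA^*}$ satisfies, for $r\leq R$, the test \eqref{testD} in case D or the test \eqref{testN} in case N. Then $(E_p)$ holds up to scale $R$, with a constant independent of $R$.
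\end{prop}

\begin{proof}
By duality the test gives
\begin{equation}\label{dualtest}
\|P_r\Theta f\|_\infty\lesssim r^{-1-\frac dp}\|f\|_p,\qquad f\in C_0^\infty,\quad r\leq R .
\end{equation}
For $\epsilon>0$ put $\|f\|_{p,\epsilon}=\sum_{j=0}^{d+1}\epsilon^j\|\nabla_x^jf\|_p$. Let $K_\epsilon$ be the best constant in \eqref{Ep} when $\|f\|_p$ is replaced by $\|f\|_{p,\epsilon}$. For $f\in C_0^\infty(B(z,r))$ the Sobolev inequality and scaling give
\begin{equation}\label{apriori}
\cE(u_f;z,r)\lesssim\|f\|_{\dot H^{1/2}}\lesssim r^\mu\|f\|_{p,r}\leq r^\mu(1+r/\epsilon)^{d+1}\|f\|_{p,\epsilon}.
\end{equation}
Hence $K_\epsilon<\infty$.

Let $L\geq10$ and $s=r/(4L)$. If $s\leq\epsilon$, then \eqref{apriori} gives $\cE(u_f;z,r)\leq C_Lr^\mu\|f\|_{p,\epsilon}$. If $s>\epsilon$, split $f$ into $O(L^d)$ nonzero pieces $f_i\in C_0^\infty(B(z_i,s))$ by a partition of unity. Then $\|f_i\|_{p,\epsilon}\lesssim\|f\|_{p,\epsilon}$ and $T(z_i,2Ls)\subset T(z,2r)$. Lemma \ref{lem.decay}, rescaled by $s$, and \eqref{dualtest} show that
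\begin{align*}
\cE(u_{f_i};z_i,Ls)&\leq C_NL^{-N}\cE(u_{f_i};z_i,s)+C_{N,L}s^{\frac{d+1}2}\|P_{\delta s}\Theta f_i\|_\infty\\
&\leq(C_NL^{-N}K_\epsilon+C_{N,L})s^\mu\|f\|_{p,\epsilon}.
\end{align*}
We have $s^\mu\lesssim L^dr^\mu$. Summing over $i$ with $N=2d+1$, we arrive at $K_\epsilon\leq CL^{-1}K_\epsilon+C_L$. Fix $L$ large. Then $K_\epsilon$ is bounded independently of $\epsilon$ and $R$, and we let $\epsilon\to0$.
\end{proof}

\subsection{Self-improvement of the exponent}\label{sub.improve}

We first record a duality. Let $f\in C_0^\infty(B(z,r))$, and let $\Psi\in L^2(\R^{d+1}_+)$ vanish on $T(z,2r)$. Define $w\in V$ by $\fa(\varphi,w)=\iint\langle\nabla\varphi,\Psi\rangle$ for $\varphi\in V$. Then $\cA^*w=0$ in $T(z,2r)$ and $w$ is homogeneous on $B(z,2r)$. Denote its Cauchy data by $F_0^*$. We have
\begin{equation}\label{dual}
\Big|\iint\langle\nabla u_f,\Psi\rangle\Big|=|\langle f,F_0^*\rangle|,\qquad\|\nabla w\|_{L^2}\lesssim\|\Psi\|_{L^2}.
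\end{equation}
In case N this follows by taking $\varphi=u_f$ and using \eqref{weak}. In case D take $\varphi=u_f-\tilde f$, where $\tilde f$ is a smooth extension of $f$ vanishing outside $T(z,r)$.

\begin{prop}\label{prop.improve}
Assume $(E_p)$ up to scale $R$, and let $q=p'$. Then there is $q_1>q$ with the following property. If $r\leq R$, and $w\in H^1(T(z,2r))$ solves $\cA^*w=0$ and is homogeneous on $B(z,2r)$, then
\begin{equation}\label{RH}
\|F_0^*\|_{\uL^{q_1}(B(z,r))}+\|\cG_{r/2}w\|_{\uL^{q_1}(B(z,r))}\lesssim e_w(z,2r).
\end{equation}
Moreover, $(E_{q_1'})$ holds up to scale $R$.
\end{prop}

\begin{proof}
Suppose first that $w$ is a homogeneous solution in $T(z,4r)$, $r\leq R$. Let $f\in C_0^\infty(B(z,r))$ and take $\rho=2r$ in \eqref{comm}, with $u=u_f$ and $\varphi=w$ normalized. One of the two terms $\fa(u,\zeta w)$, $\fa(\zeta u,w)$ vanishes and the other equals $-\langle f,F_0^*\rangle$. Hence
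\[
|\langle f,F_0^*\rangle|\lesssim r^\mu\|f\|_p\|\nabla w\|_{L^2(T(z,4r))}.
\]
Since $F_0^*=\pi F_0^*$, this says that $\|F_0^*\|_{\uL^q(B(z,r))}\lesssim e_w(z,4r)$. Put $r=3\rho$ and use \eqref{GM} together with $q>p_*$. We find that
\begin{equation}\label{RH0}
\|\cG_\rho w\|_{\uL^q(B(z,\rho))}\lesssim e_w(z,12\rho)
\end{equation}
for homogeneous solutions in $T(z,12\rho)$, $3\rho\leq R$.

Now let $w$ be as in the statement. Fix $z_0\in B(z,r)$, put $\rho_0=r/30$, and define $\Phi=\cG_{\rho_0}w+e_w(z,2r)$ on $B(z_0,2\rho_0)$. Let $B'=B(z',\rho)\subset B(z_0,2\rho_0)$ and $x,x'\in B'$. Then
\[
e_w(x,s)\lesssim e_w(x',3s)\lesssim\Phi(x')\quad(\rho\leq s\leq\rho_0),\qquad e_w(z',12\rho)\lesssim e_w(x',13\rho)\lesssim\Phi(x').
\]
Here the boxes of radius larger than $\rho_0$ lie in $T(z,2r)$ and are controlled by $e_w(z,2r)$. Together with \eqref{RH0} this gives $\|\Phi\|_{\uL^q(B')}\lesssim\inf_{B'}\Phi$. By the Gehring lemma \cite[Chapter 6]{Gi} there is $q_1>q$ such that
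\[
\|\Phi\|_{\uL^{q_1}(B(z_0,\rho_0))}\lesssim\|\Phi\|_{\uL^q(B(z_0,2\rho_0))}\lesssim e_w(z,2r),
\]
where the last step is \eqref{RH0} again. Since $\cG_{r/2}w\lesssim\Phi$, a covering argument and \eqref{trace} prove \eqref{RH}. The last assertion follows from \eqref{RH} and \eqref{dual}.
\end{proof}

\subsection{A maximal estimate with a small remainder}\label{sub.max}

In this subsection and the next we assume $(E_2)$ up to scale $R$. By dilation we take $R=5$. By Proposition \ref{prop.improve} we can fix $p\in(p_*,2)$ such that $(E_p)$ holds and \eqref{RH} holds with the exponent $p'$.

\begin{lem}\label{lem.mean}
Let $r\leq5$ and $f\in C_0^\infty(B(z,r))$. If $\phi$ is supported in $B(z,r)$ and $|\phi|+r|\nabla_x\phi|\leq1$, then $|\langle y(3r),\phi\rangle|\lesssim r^d\|f\|_{\uL^p(B(z,r))}$.
\end{lem}

\begin{proof}
In case D the trace and Poincar\'e inequalities on $T(z,4r)\setminus T(z,3r)$ give
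\[
\|u_f(3r)\|_{L^2(B(z,r))}\lesssim r^{1/2}\cE(u_f;z,r),
\]
and we apply $(E_p)$. Case N is treated in Appendix \ref{app.mean}.
\end{proof}

For $f\in C_0^\infty$ and $u=u_f$ define $g(x,t)=t\|\nabla u\|_{\uL^2(W(x,t))}$ and
\[
n(x,t)=g(x,t)+\sup_\phi t^{-d}|\langle y(t),\phi\rangle|,\qquad n^*_\tau(x)=\sup_{0<t\leq\tau}n(x,t),
\]
where $\phi$ runs over the functions supported in $B(x,t)$ with $|\phi|+t|\nabla_x\phi|\leq1$. In case D the Poincar\'e inequality gives $\widetilde N_\tau u\lesssim n^*_\tau$.

\begin{prop}\label{prop.max}
For every $L\geq16$ we have $\|n^*_{1/L}\|_2\leq C_L\|f\|_2+CL^{-1/2}S_1$, with $C$ independent of $L$.
\end{prop}

\begin{proof}
For each $r=2^{-j}$, $j\geq0$, cover $\R^d$ by a lattice of balls $B=B(z,r)$. Let $x\in B$ and $r/2<Lt\leq r$. Split $f=f_1+f_2$ by a smooth cut-off, with $f_1$ supported in $B(z,5r)$ and $f_2=0$ on $B(z,4r)$. Denote the corresponding objects by $u_i,y_i,n_i$, and put
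\[
m_B=\inf_B\cM_pf,\qquad\sigma_B=\|t\nabla u\|_{\uL^2(T(z,4r))}.
\]
Then $\|f_1\|_p\lesssim r^{d/p}m_B$. Lemma \ref{lem.E} (ii) controls $\nabla u_1$ above height $t/2$, and therefore also $y_1(t)-y_1(15r)$. Lemma \ref{lem.mean} controls the averages of $y_1(15r)$. Thus $n_1(x,t)\leq C_Lm_B$. Since $2d/p-d<1$, Lemma \ref{lem.E} (ii) also gives
\[
\|t\nabla u_1\|_{L^2(\{t<4r\})}^2\lesssim\int_0^{4r}[f_1]_s^2\dd s\lesssim r^{d+1}m_B^2 .
\]

The solution $u_2$ is homogeneous on $B(z,4r)$. By Lemma \ref{lem.reg} (ii) and the last estimate,
\[
r\,e_{u_2}(z,2r)\lesssim\sigma_B+m_B .
\]
Since $f_2=0$ on $B(x,t)$, formula \eqref{def.y} shows that $n_2(x,t)\lesssim(r/L)\,e_{u_2}(x,2r/L)$. Write this last quantity as $h_B(x)(\sigma_B+m_B)$. Then $h_B\leq C_L$ on $B$. Moreover, by the Fubini theorem,
\[
\|e_{u_2}(\cdot,2r/L)\|_{\uL^2(B)}\lesssim L^{1/2}e_{u_2}(z,2r),\qquad\text{so that}\quad\|h_B\|_{\uL^2(B)}\lesssim L^{-1/2}.
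\]
We have shown that
\[
n^*_{1/L}\leq C_L\cM_pf+C\Big(\sum_B1_Bh_B^2\sigma_B^2\Big)^\frac12 ,
\]
where the sum runs over the balls of all scales. Now $\cM_p$ is bounded in $L^2$, and
\[
\sum_B|B|\sigma_B^2\lesssim\sum_{r=2^{-j}}r^{-1}\iint_{\{t<4r\}}t^2|\nabla u|^2\lesssim S_1^2 .\qedhere
\]
\end{proof}

\subsection{The square function estimate}\label{sub.square}

Let $f\in C_0^\infty$ and put $Y(t)=y(t)-t\partial_ty(t)$. By Lemma \ref{lem.reg} (i), $Y$ is smooth in $t>0$ with values in $L^2(\R^d)$, and $Y(t)\to f$ in $L^2$ as $t\to0$. The following lemma is the approximate conservation law mentioned in the introduction.

\begin{lem}\label{lem.law}
There is a function $\Gamma\geq0$, depending only on $A$, such that $\Gamma^2\dd x\dd t/t$ is a Carleson measure with norm $\lesssim 1$ and
\[
t\partial_tY=H_0+t\,\dv H_1,\qquad\|H_0(t)\|_{\uL^1(B(x,t))}\lesssim\Gamma(x,t)g(x,t),\qquad\|H_1(t)\|_{\uL^1(B(x,t))}\lesssim g(x,t).
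\]
\end{lem}

\begin{proof}
Let $e$ be a vector of the standard basis of $\C^{m(d+1)}$. By the off-diagonal decay in Proposition \ref{prop.kato} (i), the functions
\[
\omega_t=(I+t^2(D\hat A^*)^2)^{-1}e,\qquad\gamma_t=tD\hat A^*(I+t^2(D\hat A^*)^2)^{-1}e
\]
are defined in $L^2_{loc}$ and are bounded in $\uL^2(B(x,t))$, uniformly in $(x,t)$. In the sense of distributions,
\[
\gamma_t=tD\hat A^*\omega_t,\qquad e=\omega_t+tD\hat A^*\gamma_t .
\]
The measure $|\gamma_t|^2\dd x\dd t/t$ is Carleson. Indeed, over a ball $B$ apply the quadratic estimate to $1_{2B}e$ and the off-diagonal decay to the rest. Let $\Gamma(x,t)$ be the sum over $e$ of $\|\gamma_t\|_{\uL^2(B(x,t))}$.

If $U,U',DU,DU'\in L^2_{loc}$, then the product rule gives
\[
\langle DU,U'\rangle-\langle U,DU'\rangle=\dv\{U,U'\},\qquad\{U,U'\}=U_\parallel\overline{U'_\perp}-U_\perp\overline{U'_\parallel},
\]
where the inner products are pointwise. Using \eqref{first} we therefore have
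\begin{align*}
-t\langle\partial_tZ,\omega_t\rangle&=\langle tDZ,\hat A^*\omega_t\rangle=\langle Z,\gamma_t\rangle+t\,\dv\{Z,\hat A^*\omega_t\},\\
-t\langle\partial_tZ,tD\hat A^*\gamma_t\rangle&=t^2\langle\partial_t^2Z,\gamma_t\rangle+t^2\dv\{\partial_tZ,\hat A^*\gamma_t\}.
\end{align*}
Adding and multiplying by $t$,
\[
-t^2\langle\partial_tZ,e\rangle=\langle tZ+t^3\partial_t^2Z,\gamma_t\rangle+t\,\dv\big(\{tZ,\hat A^*\omega_t\}+\{t^2\partial_tZ,\hat A^*\gamma_t\}\big).
\]
It remains to observe that $t\partial_tY=-t^2\pi\partial_tZ$, and that $\|t^{k+1}\partial_t^kZ(t)\|_{\uL^2(B(x,t))}\lesssim g(x,t)$ for $k\leq 2$ by Lemma \ref{lem.reg} (i).
\end{proof}

\begin{lem}\label{lem.low}
Let $0<\tau\leq1/16$ and $\varrho^2=\|f\|_2^2+\|n^*_\tau\|_2S_\tau$. Then, uniformly in $\lambda\geq1$ and $\tau$,
\[
\int_0^\tau\|\lambda t\nabla_xe^{\lambda^2t^2\Delta_x}Y(t)\|_2^2\frac{\dd t}t\lesssim\varrho^2+\lambda^{-2}S_\tau^2 .
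\]
\end{lem}

\begin{proof}
Put $\mathcal{H}_t=e^{\lambda^2t^2\Delta_x}$ and $U=\mathcal{H}_tY$. By Lemma \ref{lem.law},
\begin{equation}\label{ito}
4\|\lambda t\nabla_xU\|_2^2=-t\frac{\dd}{\dd t}\|U\|_2^2+2{\rm Re}\,\langle H_0,\mathcal{H}_t^2Y\rangle-2{\rm Re}\,\langle\mathcal{H}_tH_1,t\nabla_xU\rangle .
\end{equation}
We integrate over $(0,\tau)$ against $\dd t/t$. The first term on the right contributes at most $\|f\|_2^2$.

Since $\lambda\geq1$, the kernels of $\mathcal{H}_t$ and $\mathcal{H}_t^2$, and $t$ times their gradients, are bounded on $B(x,t)$ by
\[
k_t(x)=C(\lambda t)^{-d}e^{-c|x|^2/(\lambda t)^2}.
\]
Hence $|\mathcal{H}_tH_1|\lesssim k_t*g(\cdot,t)$. As $\int_0^\tau\|g(\cdot,t)\|_2^2\dd t/t\lesssim S_\tau^2$, the last term of \eqref{ito} contributes at most $C\lambda^{-2}S_\tau^2$, after a part is absorbed in the left-hand side.

Next insert the partition $1=\int\eta_{z,t}\dd z$ into the integral defining $\mathcal{H}_t^2Y$. This gives $|\mathcal{H}_t^2Y|\lesssim k_t*n(\cdot,t)$, and so
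\[
\sup_{B(x,t)}|\mathcal{H}_t^2Y(t)|\lesssim\inf_{B(x,t)}\cM n^*_\tau=:\tilde n(x,t),\qquad t\leq\tau .
\]
By the Cauchy-Schwarz inequality and the Carleson lemma, the middle term of \eqref{ito} contributes at most
\[
C\int_0^\tau\!\!\int_{\R^d}\Gamma\,g\,\tilde n\,\frac{\dd x\dd t}t\lesssim\|\cM n^*_\tau\|_2S_\tau\lesssim\|n^*_\tau\|_2S_\tau .\qedhere
\]
\end{proof}

\begin{prop}\label{prop.SN}
We have $S_\tau\leq C(\|f\|_2+\|n^*_\tau\|_2)$ for $0<\tau\leq1/16$, with $C$ independent of $\tau$.
\end{prop}

\begin{proof}
Let $\Pi_{k,t}$ be the Fourier projection onto $2^k\leq t|\xi|<2^{k+1}$. In case N we compose it with the orthogonal projection onto gradient fields, which does not change the solution attached to a datum. Every datum $h$ satisfies
\begin{equation}\label{LP}
[h]_t^2\lesssim\sum_{i\in\mathbb{Z}}\min(1,2^i)\|\Pi_{i,t}h\|_2^2,\qquad t\leq1 .
\end{equation}
For the frequencies $t|\xi|<1$ this is the energy estimate. For the remaining part it is Lemma \ref{lem.E} (ii) with $p=2$, extended by density.

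Let $\alpha_k$ be the norm of $\Pi_{k,t}Y(t)$ in $L^2(\R^d\times(0,\tau),\dd x\dd t/t)$. We have
\begin{equation}\label{alpha}
\alpha_k\lesssim2^{-k}S_\tau\quad(k\geq0),\qquad\alpha_k\lesssim\varrho+2^kS_\tau\quad(k<0).
\end{equation}
The first bound follows from $DY=-(1-\pi)(F-t\partial_tF)$ and Lemma \ref{lem.reg} (i). The second is Lemma \ref{lem.low} with $\lambda=2^{-k}$.

Now let $J$ be a positive integer, and average over $J$ restarting heights:
\[
h_t=\frac1J\sum_{j=J+1}^{2J}Y(2^{-j}t).
\]
The solution with datum $Y(s)$ is $(u-s\partial_tu)(\cdot,\cdot+s)$. Hence the Caccioppoli inequality gives $[Y(s)-f]_t\lesssim(s/t)[f]_{t/2}$, and
\begin{equation}\label{restart}
[f]_t\leq[h_t]_t+C2^{-J}[f]_{t/2}.
\end{equation}
On the other hand $\Pi_{i,t}=\Pi_{i-j,2^{-j}t}$. So by \eqref{alpha},
\[
\Big(\int_0^\tau\|\Pi_{i,t}h_t\|_2^2\frac{\dd t}t\Big)^\frac12\leq\frac1J\sum_{j=J+1}^{2J}\alpha_{i-j}\lesssim1_{\{i\leq2J\}}\,\varrho+\frac{\min(1,2^{2J-i})}J\,S_\tau .
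\]
Inserting this into \eqref{LP} we get $\int_0^\tau[h_t]_t^2\dd t/t\lesssim J\varrho^2+J^{-1}S_\tau^2$. With \eqref{restart} it follows that
\[
S_\tau^2\lesssim J\varrho^2+(J^{-1}+4^{-J})S_\tau^2 .
\]
Since $S_\tau<\infty$, a large fixed $J$ gives $S_\tau^2\lesssim\|f\|_2^2+\|n^*_\tau\|_2S_\tau$, which implies the claim.
\end{proof}

\begin{thm}\label{thm.core}
Assume $(E_2)$ up to scale $R$. Then, with constants independent of $R$,
\begin{equation}\label{core}
S_R+\|n^*_{R/80}\|_2\lesssim\|f\|_2,\qquad f\in C_0^\infty .
\end{equation}
Moreover, for every $\phi\in\dot H^{1/2}(\R^d)$ for which the right-hand side is finite,
\begin{align}
\|\Lambda_{\cA^*}\phi\|_2&\lesssim\|\nabla_x\phi\|_2+R^{-\frac12}\|\phi\|_{\dot H^{1/2}}\qquad\text{in case D},\label{relD}\\
\|\nabla_x\phi\|_2&\lesssim\|\Lambda_{\cA^*}\phi\|_2+R^{-\frac12}\|\phi\|_{\dot H^{1/2}}\qquad\text{in case N}.\label{relN}
\end{align}
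\end{thm}

\begin{proof}
Let $R=5$. Lemma \ref{lem.E} (ii) gives $S_1^2\leq S_{1/L}^2+C(\log L)\|f\|_2^2$. By Propositions \ref{prop.SN} and \ref{prop.max},
\[
S_1\leq C_L\|f\|_2+CL^{-1/2}S_1 .
\]
We fix $L$ large and obtain $S_1\lesssim\|f\|_2$. Proposition \ref{prop.max} with $L=16$ completes \eqref{core}.

For $f\in C_0^\infty$ we have
\[
\langle f,\Lambda_{\cA^*}\phi\rangle=-\langle\partial_\nu u_f(0),\phi\rangle\quad\text{(case D)},\qquad\langle f,\nabla_x\phi\rangle=-\langle u_f(0),\Lambda_{\cA^*}\phi\rangle\quad\text{(case N)}.
\]
By Corollary \ref{cor.trace}, the norm of $\partial_\nu u_f(0)$ in $\dot H^{-1}+\dot H^{-1/2}$ and the norm of $u_f(0)$ in $L^2+\dot H^{1/2}$ are both $\lesssim S_1\lesssim\|f\|_2$. This proves \eqref{relD} and \eqref{relN}.
\end{proof}

\subsection{Proof of Theorems \ref{thm.1}, \ref{thm.2}, and \ref{thm.3}}\label{sub.proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
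The tests are special cases of the asserted inequalities, so only their sufficiency has to be shown. We prove it for $\cA^*$, using case D for (i) and case N for (ii).

By Proposition \ref{prop.test}, $(E_{q'})$ and hence $(E_2)$ hold at all scales with a uniform constant. Let $w=E_{\cA^*}\phi$ and suppose that $h=(1-\pi)F_0^*\in L^2$. Letting $R\to\infty$ in \eqref{relD} or \eqref{relN} gives $\|F_0^*\|_2\lesssim\|h\|_2$. Write $\cG=\cG_\infty$. By \eqref{GM} with $\rho\to\infty$,
\begin{equation}\label{G2}
\|\cG w\|_2\lesssim\|h\|_2 .
\end{equation}
Since $|F_0^*|+\widetilde N(\nabla w)\lesssim\cG w$, the case $q=2$ follows.

For $q>2$ we use the following form of Shen's theorem \cite[Theorem 3.2]{Sh2}. Let $2<q<q_1$, $\Phi\in L^2$ and $h\in L^q$. Suppose that for each ball $B$ one has $|\Phi|\leq\Phi_1+\Phi_2$ on $2B$, where
\[
\|\Phi_1\|_{\uL^2(2B)}\lesssim\|h\|_{\uL^2(6B)},\qquad\|\Phi_2\|_{\uL^{q_1}(2B)}\lesssim\|\Phi\|_{\uL^2(2B)}+\|h\|_{\uL^2(6B)}.
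\]
Then $\|\Phi\|_q\lesssim\|h\|_q$.

We apply this to $\Phi=\cG w$. Given $B=B(z,r)$, split $w=w_1+w_2$ into solutions such that $w_2$ is homogeneous on $4B$ and the corresponding datum $h_1$ of $w_1$ satisfies $\|h_1\|_2\lesssim\|h\|_{L^2(6B)}$. In case D take for the trace of $w_1$ a cut-off of $\phi$ minus its mean over $6B$. In case N take $h_1=1_{4B}h-c1_{6B\setminus4B}$, with the constant $c$ chosen so that $\int h_1=0$. The bound for $\Phi_1=\cG w_1$ is \eqref{G2}. For $\Phi_2=\cG w_2$ we have $\Phi_2\leq\cG_rw_2+C\inf_{2B}\Phi_2$ on $2B$. Hence, by \eqref{RH},
\[
\|\Phi_2\|_{\uL^{q_1}(2B)}\lesssim\inf_{2B}\Phi_2\leq\|\Phi\|_{\uL^2(2B)}+\|\Phi_1\|_{\uL^2(2B)}.
\]
Thus $\|\cG w\|_q\lesssim\|h\|_q$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
We are in case D. Each of (a) - (f) implies $(E_2)$ up to some scale. For (a), (b) and (c) this follows from Lemma \ref{lem.E} (i), combined in the first two cases with the Caccioppoli inequality. For (d) it is Proposition \ref{prop.test}, and (e) implies (d) by the closed graph theorem. For (f) it follows from \eqref{dual}.

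Conversely, assume $(E_2)$ up to some scale. By \eqref{core} we have $S_\tau\leq C_\tau\|f\|_2$ for every finite $\tau$. By Lemma \ref{lem.E} (i), $(E_2)$ then holds up to every finite scale. Now \eqref{core} gives (b) and (c), \eqref{relD} gives (d) and (e), and \eqref{RH} gives (f). Corollary \ref{cor.trace}, after rescaling, gives $\|u_f(t)-f\|_2\lesssim S_t$. So the semigroup is bounded in $L^2$ for $t\leq 1$, and (a) follows by density.

We turn to the last assertions. Let $u(t)=e^{-t\cP_\cA}f$. The bound $S_1\lesssim\|f\|_2$ and Lemma \ref{lem.reg} (i) give
\[
\|u(t)\|_2\lesssim(1+t)\|f\|_2,\qquad\|\nabla u(t)\|_2\lesssim(1+t^{-1})\|f\|_2 .
\]
Hence $U(t)=e^{-t}u(t)$ defines an exponentially stable bounded analytic semigroup, and $I+\cP_\cA$ is sectorial and invertible. By McIntosh's theorem \cite[Theorem 7.3.1]{Ha} it has a bounded $H^\infty$ calculus provided that
\[
Q^2:=\int_0^\infty t\|U'(t)\|_2^2\dd t\simeq\|f\|_2^2 .
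\]
The upper bound follows from (c) and the preceding estimates. For the lower bound, invertibility gives $\|U\|_2\lesssim\|U'\|_2$, so that $\int_0^2t(\|u\|_2^2+\|\partial_tu\|_2^2)\dd t\lesssim Q^2$. The Caccioppoli inequality and Lemma \ref{lem.reg} (i) then yield
\[
\|u(1)\|_2^2+\|\nabla u(1)\|_2^2+\int_0^1t^3\|\nabla\partial_tu\|_2^2\dd t\lesssim Q^2 .
\]
By the Hardy inequality on $(0,1)$ and the energy estimate above height $1$, this implies $S_1\lesssim Q$. Thus $\|f\|_2\lesssim\|u(1)\|_2+S_1\lesssim Q$.

Finally, for $s>0$ the equation reads $\dv(A\nabla u(s))_\parallel=\Lambda_\cA\partial_tu(s)$. Pairing with $u(s)\in H^1(\R^d)$ gives
\[
\langle A'\nabla_xu(s),\nabla_xu(s)\rangle=-\langle\partial_tu(s),\Lambda_{\cA^*}u(s)+{\bf r_1^*}\nabla_xu(s)\rangle ,
\]
which is the Rellich identity used in \cite{MM1}. By \eqref{relD} we get $\|u(s)\|_{H^1}\lesssim\|\cP_\cA u(s)\|_2+\|u(s)\|_2$. Letting $s\to0$ shows that $D_{L^2}(\cP_\cA)$ is continuously embedded in $H^1(\R^d)$.
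\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
(i) The equivalence and the inclusion of both domains in $H^1(\R^d)$ are contained in Theorem \ref{thm.2}. Conversely, let $f\in H^1(\R^d)$ and $u=E_\cA f$. By statement (e) with $\cA$ and $\cA^*$ exchanged, $F_0\in L^2$. Hence $\cG_1u\in L^2$ by \eqref{GM}, and for $t\leq1$
\[
\|u(t)-f\|_2^2\leq t\int_0^t\|\nabla u(s)\|_2^2\dd s\lesssim t^2\|\cG_1u\|_2^2 .
\]
Since $L^2$ is reflexive, $f\in D_{L^2}(\cP_\cA)$. The same argument applies to $\cA^*$, and the norms are equivalent by the closed graph theorem. The $H^\infty$ calculus identifies $D_{L^2}((I+\cP_\cA)^s)$ with $[L^2,H^1]_s=H^s$. For $m=1$, \cite[Lemma 3.7]{MM1} (also \cite[Proposition 2.3]{MM2}) states that the two factorizations hold whenever both semigroups extend to $L^2(\R^d)$ and both generators have domain $H^1(\R^d)$.

(ii) If both tests hold, then \eqref{relD} and \eqref{relN}, with $\cA$ in place of $\cA^*$, give $D_{L^2}(\Lambda_\cA)=H^1(\R^d)$. Conversely, assume this equality. The closed graph theorem gives the equivalence of norms. In particular \eqref{testD} holds for $r\leq1$, and hence so does \eqref{relD} for $\Lambda_\cA$.

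Let $\phi\in\dot H^{1/2}$ with $\Lambda_\cA\phi\in L^2$, and split $\phi=\phi_0+\phi_1$ into the frequencies $|\xi|\leq1$ and $|\xi|>1$. By \eqref{relD}, $\|\nabla_x\phi_0\|_2+\|\Lambda_\cA\phi_0\|_2\lesssim\|\phi\|_{\dot H^{1/2}}$. Therefore $\phi_1\in D_{L^2}(\Lambda_\cA)=H^1(\R^d)$, and
\[
\|\nabla_x\phi\|_2\lesssim\|\Lambda_\cA\phi\|_2+\|\phi\|_{\dot H^{1/2}}.
\]
For $\phi=\Lambda_\cA^{-1}(\partial_j\eta_{z,r}e)$ with $r\leq1$ this is \eqref{testN}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem.cauchy}}\label{app.cauchy}

Let $\cE=\|\nabla w\|_{L^2(B_2\times(0,2L))}$, and let $\beta$ be the quantity in parentheses in the lemma. Put $U=B_{3/2}\times(-2L,2L)$, $U_-=U\cap\{t<0\}$ and $\theta(t)=(1-|t|/\delta)_+$. The constants below may depend on $L$ but not on $\delta$.

Since $W^{1,p_*}(B_{3/2})\subset H^{1/2}(B_{3/2})$, the function $P_\delta w(\cdot,0)$ has an extension $\omega\in H^1(U_-)$ with $\|\nabla\omega\|_{L^2}\lesssim\beta$. Extend $w$ to $U_-$ by
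\[
w(x,t)=\omega(x,t)+\theta(t)(w-P_\delta w)(x,-t).
\]
The traces match, so $w\in H^1(U)$. On each slice $\|w-P_\delta w\|_{L^2(B_{3/2})}\lesssim\delta\|\nabla_xw\|_{L^2(B_2)}$, and hence $\|\nabla w\|_{L^2(U_-)}\lesssim\beta$.

For $\varphi\in C_0^\infty(U)$, the definition of $\partial_\nu w$ gives
\[
\fa(w,\varphi)=-\langle P_\delta\partial_\nu w,\varphi(\cdot,0)\rangle+\fa\big(w,\theta(\varphi-P_\delta^*\varphi)\big).
\]
Both terms are $O(\beta\|\nabla\varphi\|_{L^2})$. For the first we use the trace embedding into $L^{p_*'}$. For the second we use that the test function vanishes for $t>\delta$ and has gradient $O(\|\nabla\varphi\|_{L^2})$ in $L^2$. Thus $\|\cA w\|_{H^{-1}(U)}\lesssim\beta$. By the Lax-Milgram theorem there is a solution $h$ of $\cA h=0$ in $U$ with $\|\nabla(w-h)\|_{L^2(U)}\lesssim\beta$.

By Lemma \ref{lem.reg} (i), the map $t\mapsto\nabla h(\cdot,t)\in L^2(B_1)$ extends holomorphically to a fixed complex neighborhood of $[-L,L]$, where it is bounded by $C(\cE+\beta)$. By the same lemma, applied in $U_-$, it is bounded by $C\beta$ on $[-1,-1/2]$. The two constants theorem provides $\vartheta=\vartheta(L)\in(0,1)$ such that
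\[
\|\nabla h(t)\|_{L^2(B_1)}\lesssim\beta^\vartheta(\cE+\beta)^{1-\vartheta},\qquad0\leq t\leq L .
\]
The Young inequality finishes the proof.\qed

\subsection{Proof of Lemma \ref{lem.mean} in case N}\label{app.mean}

By scaling let $r=1$. Regard $\phi$ as a tangential field in $\R^{d+1}_+$ which is independent of $t$. Choose $w\in V$ so that $X=\nabla w+1_{\{t<3\}}\phi$ satisfies $\iint\langle A\nabla\varphi,X\rangle=0$ for all $\varphi\in V$. Then $\|X\|_{L^2}\lesssim1$. Taking $\varphi=u_f$ and using \eqref{weak} and \eqref{def.y}, we get
\[
\langle y(3),\phi\rangle=\langle f,\phi+\nabla_xw(\cdot,0)\rangle .
\]
By \eqref{trace} it is therefore enough to prove $\|\cG_{1/4}w\|_{L^{p'}(Q_0)}\lesssim1$ for every dyadic cube $Q_0$ with diameter in $(1/2,1]$.

For a dyadic cube $Q\subset Q_0$ with center $z_Q$ and diameter $r_Q$, put $T_Q=T(z_Q,2r_Q)$. Let $\chi_Q\in H^1(T_Q)$ solve
\[
\iint_{T_Q}\langle A\nabla\varphi,\nabla\chi_Q\rangle=\iint_{T_Q}\langle A\nabla\varphi,\phi-\phi(z_Q)\rangle,\qquad\varphi\in H^1(T_Q),
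\]
and set $w_Q=w+\phi(z_Q)\cdot x+\chi_Q$. Then $w_Q$ is a homogeneous solution of $\cA^*w_Q=0$ in $T_Q$, and $\|\nabla w_Q-X\|_{\uL^2(T_Q)}\lesssim r_Q$.

Put $v_{Q_0}=w_{Q_0}$. For the other cubes put $v_Q=w_Q-w_{\hat Q}$, where $\hat Q$ is the parent of $Q$; note that $T_Q\subset T_{\hat Q}$. Each $v_Q$ is a homogeneous solution in $T_Q$ with $e_{v_Q}(z_Q,2r_Q)\lesssim r_Q$. By \eqref{RH},
\[
\|\cG_{r_Q/2}v_Q\|_{\uL^{p'}(Q)}\lesssim r_Q .
\]
Given $x\in Q_0$ and $s\leq1/4$, choose $Q\ni x$ with $r_Q/4<s\leq r_Q/2$. Then
\[
e_w(x,s)\lesssim1+e_{w_Q}(x,s)\leq1+\sum_{Q'\subset Q_0}1_{Q'}(x)\,\cG_{r_{Q'}/2}v_{Q'}(x).
\]
The cubes of the $j$-th generation contribute $O(2^{-j})$ to the $L^{p'}(Q_0)$ norm of the right-hand side. Summation over $j$ gives the required bound.\qed

\end{document}
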